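\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\title{The Circular Law under Limited Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\begin{abstract}
  Let $X$ be an $n\times n$ random matrix any $k$ entries of which are i.i.d.
  The limiting law of the singular values of $n^{-1/2}X$ is the classical one
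  as soon as $k\to\infty$, at least for light-tailed entries. We show that for
  the eigenvalues, polynomial independence is necessary and superlinear
  independence is sufficient. For complex Gaussian entries and
  $k\leq n^{1/501}$, the matrix can have $n-o(n)$ eigenvalues equal to zero.
  If moreover $k\to\infty$, the possible limits of its eigenvalue distribution
  are exactly the probability measures whose logarithmic potential dominates
  that of the circular law. In particular, exact knowledge of all joint moments
  of the entries up to degree $n^{1/501}$ does not imply the circular law.
  Conversely, if $k/n\to\infty$, the circular law holds for every sub-Gaussian
  entry distribution, with or without a density, both for centered matrices
  and for random Markov matrices.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Given an $n\times n$ complex matrix $A$, we write
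$\lambda_1(A),\ldots,\lambda_n(A)$ for its \emph{eigenvalues}, repeated
according to algebraic multiplicity, and $s_1(A)\geq\cdots\geq s_n(A)$ for its
\emph{singular values}. Its operator norm is $\|A\|$ and its Hilbert-Schmidt
norm is $\|A\|_2$. We set
$$
\mu_A:=\frac1n\sum_{i=1}^n\delta_{\lambda_i(A)}
\quad\text{and}\quad
\nu_A:=\frac1n\sum_{i=1}^n\delta_{s_i(A)}.
$$
The arrow ``$\rightsquigarrow$'' stands for weak convergence in probability,
$d_{\mathrm{BL}}$ is the bounded Lipschitz distance, and $n\gg1$ means that $n$
is sufficiently large. The letters $c,C$ denote positive constants which do not
depend on $n$ and may change from line to line. The \emph{logarithmic
potential} of a probability measure $\mu$ on $\C$ is
$$
U_\mu(z):=-\int\log|z-w|\,\mu(dw).
$$
Finally, $\D$ is the closed unit disc, $\cU_\sigma$ is the uniform law on
$\sigma\D$, and $\cU:=\cU_1$.

Suppose that $X$ has i.i.d.\ entries of variance $\sigma^2$. Two laws of large
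numbers describe its spectrum: $\nu_{n^{-1/2}X}$ tends to the quartercircular
law, and
\begin{equation}\label{eq:circ}
  \mu_{n^{-1/2}X}\rightsquigarrow\cU_\sigma .
\end{equation}
The \emph{circular law} \eqref{eq:circ} is due in this generality to Tao and Vu
\cite{TV}, after the work of Ginibre \cite{Gin}, Girko \cite{Gir}, Bai
\cite{Bai} and many others, see \cite{BC}. Bordenave, Caputo and Chafa\"\i\
\cite{BCC} carried it over to a model with dependent entries, the \emph{random
Markov matrix}
\begin{equation}\label{eq:M}
  M_{ij}:=\frac{X_{ij}}{X_{i1}+\cdots+X_{in}},
\end{equation}
for i.i.d.\ nonnegative weights with a bounded density. They expected the
density to be unnecessary, and they asked whether conditions on the moments of
the entries of a row could replace the special form \eqref{eq:M}. The circular
law is now known for several models with independent rows \cite{Ad,CP,HL}, for
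uniform doubly stochastic matrices \cite{Ng} and for exchangeable entries
\cite{ACW}. Recent work treats general variance profiles \cite{HS} and the
analogous law for regular digraphs \cite{HH}.

All these results use an independence or a symmetry which involves the whole
matrix. The quartercircular law needs nothing of the kind, since it follows from
joint moments of bounded degree. The same is true of the semicircular law
\cite{SXT}. No such proof of the circular law is known. The usual explanation is
that the \emph{limits} of normalized traces of words in $A$ and $A^*$ do not
determine the limit of $\mu_A$, see \cite{Sn} and \cite[sec.~2.8]{Tao}. This
does not tell us what happens when the joint moments of the entries are known
\emph{exactly}, up to a degree which grows with $n$. Such information is much
richer, as it also prescribes the fluctuations of these traces.

\subsection{Limited independence and main results}

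Let $\xi$ be a complex random variable and $1\leq k\leq n^2$. We call an
$n\times n$ random matrix a \emph{$(\xi,k)$-matrix} if any $k$ of its entries
are independent copies of $\xi$. Every polynomial of degree at most $k$ in the
entries and their conjugates has then the same mean as in the i.i.d.\ case. The
integer $k$ depends on $n$ and the law of $\xi$ does not. Define
$$
\cK:=\{\mu\text{ probability measure on }\D:\ U_\mu\geq U_\cU\text{ on }\C\}.
$$
This set contains $\delta_0$, the laws $\cU_\sigma$ with $\sigma\leq1$, and many
measures without rotational symmetry. For instance, one may take disjoint discs
in $\D$ and move the $\cU$-mass of each to its center. Our main result says that
polynomial independence excludes none of these measures.

\begin{thm}[All possible limits]\label{th:limits}
  Let $\xi$ be a standard complex Gaussian variable, and suppose that
  $k\to\infty$ and $k\leq n^{1/501}$. For a probability measure $\mu$ on $\C$,
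  there exists a sequence of $(\xi,k)$-matrices with
  $$
  \mu_{n^{-1/2}X}\rightsquigarrow\mu
  $$
  if and only if $\mu\in\cK$. Moreover, there exists a sequence of
  $(\xi,k)$-matrices which have, with probability $1-o(1)$, at least $n-o(n)$
  eigenvalues equal to $0$.
\end{thm}

Our second result says that this freedom disappears once $k$ is large compared
with $n$, which is far below the total number $n^2$ of entries.

\begin{thm}[Circular law]\label{th:circular}
  Let $\xi$ have variance $\sigma^2>0$. Suppose that for some $c>0$, either
  $$
  \E e^{c|\xi|^2}<\infty\ \text{ and }\ \frac kn\to\infty,
  \qquad\text{or}\qquad
  \E e^{c|\xi|}<\infty\ \text{ and }\ \frac{k}{n\log n}\to\infty .
  $$
  Then, for every sequence of $(\xi,k)$-matrices,
  \begin{itemize}
  \item[(a)] if $\E\xi=0$ then $\mu_{n^{-1/2}X}\rightsquigarrow\cU_\sigma$;
  \item[(b)] if $\xi\geq0$ and $\E\xi=1$ then the Markov matrix \eqref{eq:M} is
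    well defined with probability $1-o(1)$, and
    $\mu_{\sqrt nM}\rightsquigarrow\cU_\sigma$.
  \end{itemize}
\end{thm}

Part (b) covers Bernoulli weights, as well as the exponential weights of the
Dirichlet Markov Ensemble. It needs neither a density nor independent rows.

Theorem \ref{th:limits} is deduced by duality from a statement on nonnegative
polynomials. From now on,
$$
t\ \text{ is the largest even integer not exceeding }\ n^{1/500}.
$$
A \emph{Gaussian entry} is a circular complex Gaussian variable of variance
$1/n$, and $G$ is the $n\times n$ matrix with independent Gaussian entries. A
real polynomial $Q$ in the real and imaginary parts of the entries of a matrix
is \emph{invariant} if $Q(UYU^*)=Q(Y)$ for all unitary $U$. Given
$0<\delta<1/2$ and $p:=\lfloor\delta n\rfloor$, let $Y^\sharp$ be the matrix $Y$
in which the upper right $p\times p$ corner is replaced by independent Gaussian
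entries, and put
$$
\bar Q(Y):=\E\,Q(Y^\sharp).
$$
We call $Y$ \emph{split} if its lower left $p\times(n-p)$ block is zero. In that
case $Y^\sharp$ and $Y$ have the same eigenvalues. The corner serves only to
pass from moments to exact independence.

\begin{thm}[Nonnegative polynomials]\label{th:poly}
  For every $\mu\in\cK$ and $\varepsilon>0$ there exists $\delta$ such that the
  following holds for $n\gg1$. If $Q$ is an invariant polynomial of degree at
  most $t$ with $\bar Q\geq0$, then there is a split matrix $Y$ such that
  $$
  d_{\mathrm{BL}}(\mu_Y,\mu)\leq\varepsilon
  \quad\text{and}\quad
  \bar Q(Y)\leq(1+\varepsilon)\,\E\,Q(G).
  $$
  If $\mu=\delta_0$, one can require that $Y$ has at least $(1-\varepsilon)n$
  eigenvalues equal to $0$.
\end{thm}

Here is the mechanism. After averaging over the triangular part of the Schur
form of $G$, a polynomial of degree $t$ sees only $O(t^2)$ power sums of the
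eigenvalues. We prove that it also fails to notice the insertion of a nilpotent
but almost normal block of size $t^{O(1)}$. The resolvent of this block is
exponentially large inside the disc, so the block acts as an amplifier. In its
presence, a rank one perturbation of norm $e^{-ct}$, which the polynomial cannot
notice either, moves almost all eigenvalues to prescribed places.

Theorems \ref{th:limits}, \ref{th:circular} and \ref{th:poly} are proved in
sections \ref{se:limits}, \ref{se:circular} and \ref{se:poly}. Auxiliary
statements are collected in appendices \ref{se:logpot}, \ref{se:est} and
\ref{se:add}.

\subsection{Discussion and open questions}

For complex Gaussian entries, the amount of independence needed for the circular
law lies between $n^{1/501}$ and any sequence growing faster than $n$. We have
not determined it. The exponent $1/501$ is not optimized, and we conjecture that
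the threshold is $n^{1-o(1)}$. Our construction cannot pass $n^{1/2}$, since it
prescribes about $t^2$ power sums of $n$ points.

The proof of theorem \ref{th:limits} uses the Schur form of the complex Ginibre
ensemble. We do not know if a similar statement holds for sign matrices or for
Markov matrices. For theorem \ref{th:circular}, one may ask whether a finite
variance is enough and whether the convergence is almost sure, as in \cite{BCC}.

Several of our tools are borrowed. The duality between limited independence and
one-sided polynomial bounds is standard in derandomization \cite{Baz}, and the
correction step in section \ref{se:limits} follows Alon, Goldreich and Mansour
\cite{AGM}. Treating low frequencies by moments and high frequencies by noise is
also the strategy of \cite{HKK}. Interpolation in a noise parameter was used by
Kane \cite{KaPRG}, and the Markov inequality for polynomials is central in
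\cite{CGTV}. Lemma \ref{le:cubature} is a variant of the results of
\cite{KaDes}. We use spin coherent states as in Lieb \cite{Li}, and the rank one
step is the pole placement of control theory \cite{Wo}. Lemma \ref{le:wegner}
adapts the method of Rudelson and Vershynin \cite{RV}.

\section{Proof of theorem \ref{th:limits}}\label{se:limits}

\subsection*{Necessity}
Suppose that $\mu_{n^{-1/2}X}\rightsquigarrow\mu$ and fix $z\in\C$. Since
$k\to\infty$, each even moment of $\nu_{n^{-1/2}X-zI}$ has, for $n\gg1$, the
same mean and variance as for $G$. Hence $\nu_{n^{-1/2}X-zI}$ converges in
probability, together with its even moments, to the law $\nu_z$ of
\eqref{eq:nuz}. The Weyl inequality \eqref{eq:weyl} gives, for all $\eta>0$,
$$
\int\log(|z-w|^2+\eta)\,\mu(dw)\leq\int\log(s^2+\eta)\,\nu_z(ds).
$$
Letting $\eta\to0$ we obtain $U_\mu\geq U_\cU$. Averaging this inequality over
the unit circle gives $\int\log^+|w|\,\mu(dw)\leq0$. Thus $\mu$ is carried by
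$\D$ and $\mu\in\cK$.

\subsection*{Matching the moments}
Conversely, fix $\mu\in\cK$ and $\varepsilon>0$, and let $\delta$ be given by
theorem \ref{th:poly}. Call $Y$ \emph{good} if it is split and its spectrum
satisfies the conclusion of that theorem. Let $\cL_Y$ be the law of
$UY^\sharp U^*$, where $U$ is an independent Haar unitary matrix. Consider the
convex set of the laws
\begin{equation}\label{eq:mix}
  \cL=\frac{1}{1+\varepsilon}\,\cL'+\frac{\varepsilon}{1+\varepsilon}\,\cL'',
\end{equation}
where $\cL'$ and $\cL''$ are finite mixtures of laws $\cL_Y$, and only good
matrices occur in $\cL'$.

We claim that the vector of moments of degree at most $t$ of $G$ is in the
closure of the moment vectors of these laws. Otherwise, by separation, some
polynomial $Q$ of degree at most $t$ satisfies
$\E Q(G)<\inf_\cL\int Q\,d\cL$. All the laws involved are invariant under
unitary conjugation, so we may assume that $Q$ is invariant. Then
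$\int Q\,d\cL_Y=\bar Q(Y)$. The infimum of $\bar Q$ must be finite, and after
subtracting a constant it is zero. We get
$(1+\varepsilon)\E Q(G)<\inf_{Y\text{ good}}\bar Q(Y)$, contrary to theorem
\ref{th:poly}.

Thus there is a random matrix $X$ such that $n^{-1/2}X$ has a law
\eqref{eq:mix}, and such that the mean of each monomial of degree at most $t$ in
the entries of $X$ and their conjugates is within $e^{-n}$ of its value for
$\sqrt nG$. It remains to show that $X$ is at total variation distance $o(1)$
from a $(\xi,k)$-matrix. The theorem then follows by letting $\varepsilon$ tend
to zero slowly. Note that $k\log n=o(t)$.

\subsection*{Matching the densities}
Let $P_1$ and $P_2$ be the orthogonal projections on the spans of the first $p$
and of the last $p$ columns of $U$. By concentration on the sphere and a union
bound over a net of $k$-sparse vectors, with probability $1-e^{-cn}$ all
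principal submatrices of $P_1$ and $P_2$ of size at most $k$ are bounded below
by $(\delta/2)I$. We condition on this event, which changes the law of $X$ by at
most $e^{-cn}$ in total variation.

Let $\mathcal I$ be a set of at most $k$ positions. For a matrix $A$ supported
by $\mathcal I$, set $\varphi(A):=\E\exp(i\,\mathrm{Re}\Tr A^*X)$. Integrating
the Gaussian corner first, we find
$$
|\varphi(A)|\leq\E\exp(-\|P_1AP_2\|_2^2/4)\leq\exp(-\delta^2\|A\|_2^2/16).
$$
On the other hand, if $\|A\|_2\leq\sqrt t/3$, the Taylor formula at order $t$,
applied before the conditioning, gives
$$
\big|\varphi(A)-e^{-\|A\|_2^2/4}\big|
\leq\frac{2(\|A\|_2^2/4)^{t/2}}{(t/2)!}+e^{-cn}\leq e^{-t/2}.
$$
By Fourier inversion, the entries $X_{\mathcal I}$ have a joint density which
differs from the standard Gaussian density by at most $(Ct)^ke^{-ct}$,
uniformly on $\C^{\mathcal I}$.

\subsection*{Exact independence}
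Replace each entry with $|X_{ij}|^2>3\log n$ by a symbol $\infty$. Let $\Gamma$
be the law of the resulting array, and let $\Gamma_0$ be the product law
obtained in the same way from $\sqrt nG$. The symbol $\infty$ has Gaussian
probability $n^{-3}$, and the Gaussian density is at least $n^{-3}/\pi$ on the
disc which is kept. By inclusion-exclusion over the entries equal to $\infty$,
the density $f_{\mathcal I}$ of the $\mathcal I$-marginal of $\Gamma$ with
respect to that of $\Gamma_0$ satisfies
$\|f_{\mathcal I}-1\|_\infty\leq n^{Ck}e^{-ct}$. Put
$$
f:=\sum_{1\leq|\mathcal I|\leq k}\ \sum_{\mathcal J\subset\mathcal I}
(-1)^{|\mathcal I\setminus\mathcal J|}f_{\mathcal J},
\qquad f_\varnothing:=1 .
$$
Then $\|f\|_\infty\leq n^{Ck}e^{-ct}\leq1/n$ for $n\gg1$. The inner sum has zero
mean in each coordinate of $\mathcal I$. Hence, for $|\mathcal I|\leq k$, the
$\mathcal I$-marginal of $f\Gamma_0$ has density $f_{\mathcal I}-1$. It follows
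that
$$
\Big(1-\frac1n\Big)(\Gamma-f\Gamma_0)+\frac1n\Gamma_0
$$
is a probability measure, at distance $O(1/n)$ from $\Gamma$, whose marginals of
order $k$ are exactly those of $\Gamma_0$. Sample an array from it, and replace
each symbol $\infty$ by an independent copy of $\xi$ conditioned on
$|\xi|^2>3\log n$. The result is a $(\xi,k)$-matrix. The symbol $\infty$ occurs
with probability $O(1/n)$, so this matrix is at distance $O(1/n)$ from $X$.
\qed

\section{Proof of theorem \ref{th:circular}}\label{se:circular}

Let $\one:=(1,\ldots,1)^\top$ and $e:=n^{-1/2}\one$. In case (a), set
$\tilde X:=X$, $\Pi:=I$ and $\Delta:=0$. In case (b), set
$\tilde X:=X-\one\one^\top$, $\Pi:=I-ee^\top$ and
$\Delta:=\diag(\tilde X\one/n)$. Fix $z\neq0$ and define
$$
H:=n^{-1/2}\tilde X\Pi-z(I+\Delta)
\quad\text{and}\quad
N(\eta):=\#\{i:s_i(H)\leq\eta\}.
$$
In case (b), $M\Pi=M-ee^\top$ has the eigenvalues of $M$, except that one
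eigenvalue $1$ is replaced by $0$, and $\sqrt nM\Pi-zI=(I+\Delta)^{-1}H$. Since
$k\geq n$, each row has i.i.d.\ entries, so that $\|\Delta\|\leq n^{-1/3}$ with
probability $1-O(n^{-3})$. By lemma \ref{le:girko}, it suffices in both cases to
prove that $\nu_H\rightsquigarrow\nu_z$ and that $\log$ is uniformly integrable
for $\nu_H$ in probability. We start with the i.i.d.\ case.

\begin{lem}[Small singular values]\label{le:wegner}
  If the entries of $X$ are i.i.d., then uniformly in $\tau>0$,
  $$
  \E N(\tau/n)\leq C(\tau+\sqrt\tau)+o(1).
  $$
\end{lem}

\begin{proof}
  Let $H_i$ be the $i$-th row of $H$, and let $H^{(i)}$ be $H$ without this row.
  Call a vector sparse if it has at most $\theta n$ nonzero coordinates, and let
  $\cS$ be the set of sums of a sparse vector and a multiple of $e$. We claim
  that for some $\theta,c_0>0$, with probability $1-O(n^{-3})$, all unit vectors
  $u,v$ satisfy
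  \begin{align}
    \mathrm{dist}(v,\cS)\leq c_0&\ \Longrightarrow\
    \|H^{(i)}v\|_2\geq c_0\quad(1\leq i\leq n),\label{eq:right}\\
    \mathrm{dist}(u,\text{sparse vectors})\leq c_0&\ \Longrightarrow\
    \|u^*H\|_2\geq c_0.\label{eq:left}
  \end{align}
  By lemma \ref{le:norm} we may assume that $\|\tilde X\|\leq C\sqrt n$ and
  $\|\Delta\|\leq n^{-1/3}$. For a unit vector $y$ and $a\in\C$, the
  Paley-Zygmund inequality applied to the difference of two independent rows
  gives $\P(|\tilde X_jy-a|\leq c)\leq1-c$. By independence,
  \begin{equation}\label{eq:tensor}
    \P(\|\tilde Xy-a\|_2\leq c\sqrt n)\leq e^{-cn}\quad\text{for all }a\in\C^n,
  \end{equation}
  and likewise for $\tilde X^\top$, or with a row removed. If $\|\Pi v\|_2$ is
  below a small constant, then $v$ is close to a multiple of $e$ and
  $\|H^{(i)}v\|_2\geq|z|/2$. Otherwise we apply \eqref{eq:tensor} with
  $y=\Pi v/\|\Pi v\|_2$. For \eqref{eq:left} we write
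  $u^*H=n^{-1/2}u^*\tilde X-se^\top-zu^*+o(1)$, with a scalar $|s|\leq C$ which
  we approximate in a finite net. At any fixed precision, the unit vectors of
  $\cS$ have a net of cardinality $\exp(O(\theta\log(1/\theta))n)$. The claim
  follows for $\theta$ small. Let $\mathcal G$ be the event that
  \eqref{eq:right} and \eqref{eq:left} hold.

  We may assume that $\eta:=\tau/n<c_0$. Write $N=N(\eta)$. Let $P$ and $P_i$ be
  the spectral projections of $HH^*$ and of $H^{(i)*}H^{(i)}$ on $[0,\eta^2]$.
  Then $P_i$ has rank at least $N$, and the Schur complement formula gives
  $$
  P_{ii}\leq2\eta^2(HH^*+\eta^2)^{-1}_{ii}
  =\frac{2}{1+H_i(H^{(i)*}H^{(i)}+\eta^2)^{-1}H_i^*}
  \leq\frac{4\eta^2}{\|H_iP_i\|_2^2}.
  $$
  On $\mathcal G$, \eqref{eq:left} shows that
  $\sum_{i\notin\mathcal I}P_{ii}\geq c_0^2N$ whenever
  $|\mathcal I|\leq\theta n$. Hence $P_{ii}\geq c_0^2N/n$ for at least
  $\theta n$ indices. Counting these indices, we get for every integer $l\geq1$
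  $$
  \P(\mathcal G,\,N\geq l)\leq\frac1\theta\max_i
  \P\Big(n\|H_iP_i\|_2^2\leq\frac{C\tau^2}{l},\
  \mathrm{rank}\,P_i\geq l,\ \eqref{eq:right}\text{ holds for }H^{(i)}\Big).
  $$

  Condition on $H^{(i)}$. We have $\sqrt nH_iv=\tilde X_iL_iv-\sqrt nzv_i$,
  where $L_iv:=v$ in case (a) and $L_iv:=\Pi v-zv_ie$ in case (b). Let $v$ be a
  unit vector in the range of $P_i$. Since $L_iv-v\in\C e$, the vector $L_iv$ is
  at distance at least $c_0$ from $\cS$, and its norm is at most $C$. Its
  coordinates of modulus $O(n^{-1/2})$ therefore have $\ell^2$ norm at least
  $c_0$. The Berry-Esseen theorem, applied to the real or to the imaginary part
  of their contribution, gives
  $\P(\mathcal G,\,N\geq l)\leq C(\tau+n^{-1/2})$.

  Moreover $B:=L_iP_i$ satisfies $\|B\|\leq C$ and $\|B\|_2^2\geq c_0^2l$. Let
  $\tilde X_i'$ be an independent copy of $\tilde X_i$. The quadratic form
  $\|(\tilde X_i-\tilde X_i')B\|_2^2$ has mean $2\sigma^2\|B\|_2^2$, and its
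  eighth central moment is at most $C\|B\|_2^8$ by \cite[lem.~B.26]{BS}. Thus,
  for any vector $a$,
  $$
  \P(\|\tilde X_iB-a\|_2^2\leq cl)^2
  \leq\P(\|(\tilde X_i-\tilde X_i')B\|_2^2\leq4cl)\leq Cl^{-4}.
  $$
  So $\P(\mathcal G,\,N\geq l)\leq Cl^{-2}$ when $l\geq C\tau$. We conclude by
  summing over $l$.
\end{proof}

Now let $X$ be a $(\xi,k)$-matrix. We replace by $0$ the entries of modulus
larger than $C\log n$, and we keep the notation $H,N$. By a union bound, this
changes the matrix with probability $O(n^{-3})$. In particular lemma
\ref{le:wegner} remains true. Let $\E_0$ denote expectation in the i.i.d.\ case.
Set $\kappa:=1$ under the first assumption of the theorem and
$\kappa:=\sqrt{\log n}$ under the second. We have
$\|H\|\leq C(1+n^{-1/2}\|\tilde X\|)$, so lemma \ref{le:norm} provides
$K=C\kappa\sqrt{k/n}\geq1$ such that $\E_0(2\|H\|/K)^k\leq2^{-k}$.

For an odd integer $j\leq k/2$, let $T_j$ be the Chebyshev polynomial, and put
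$$
\eta:=K/j\quad\text{and}\quad f(s):=\big(\eta\,T_j(s/K)/s\big)^2 .
$$
This is an even polynomial of degree less than $k$. We have
$|T_j(y)|=|\sin(j\arcsin y)|$ on $[0,1]$ and $T_j(y)\leq(2y)^j$ for $y\geq1$.
Hence, for $s\geq0$,
$$
\tfrac14\one_{\{s\leq\eta\}}\leq f(s)\leq\min(1,\eta^2/s^2)+(2s/K)^k .
$$
The sum $\sum_if(s_i(H))$ is a polynomial of degree less than $k$ in the
truncated entries, so it has the same mean under $\E$ and $\E_0$. Therefore
\begin{equation}\label{eq:transfer}
  \E N(\eta)\leq8\int_1^\infty\E_0N(u\eta)\,\frac{du}{u^3}+4n2^{-k}
  \leq C(n\eta+\sqrt{n\eta})+o(1).
\end{equation}
By monotonicity, the last bound holds uniformly for $\eta_0\leq\eta\leq1$, where
$\eta_0:=3K/k\geq n^{-2}$. Our assumption on $k$ says exactly that
$n\eta_0\to0$. Thus $s_n(H)>\eta_0$ with probability $1-o(1)$. Integrating
\eqref{eq:transfer} gives, for fixed $0<a<1$,
$$
\E\int_{\eta_0}^a\log(1/s)\,\nu_H(ds)\leq Ca(1+\log(1/a))+o(1).
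$$
This is the uniform integrability near $0$.

Finally, $H$ differs from $n^{-1/2}\tilde X-zI$ by a matrix of rank at most one
and a matrix of norm $o(1)$. Hence $\nu_H\rightsquigarrow\nu_z$ in the i.i.d.\
case, and the even moments converge in $L^2$ by lemma \ref{le:norm}. Their means
and variances are the same under $\E$ and $\E_0$ for $n\gg1$. This gives
$\nu_H\rightsquigarrow\nu_z$ for $(\xi,k)$-matrices, as well as the uniform
integrability near infinity. \qed

\section{Proof of theorem \ref{th:poly}}\label{se:poly}

Throughout this section $n\gg1$, and all error terms are uniform in $Q$. The
constant $\delta$ is fixed and small. We use the parameters
$$
L:=t^{15},\qquad b:=t^{102},\qquad d:=t^{110}.
$$
Let $\cP$ be the space of polynomials in $z,\bar z$ of degree at most $t$. We
view measures as linear forms on $\cP$, and we write $|\cdot|_*$ for the norm
dual to that of $L^2(\cU)$. For a diagonal matrix $\Lambda$, let
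$S_\Lambda:=\sum_i\delta_{\Lambda_{ii}}$. The letter $T$ denotes a strictly
upper triangular matrix with independent Gaussian entries, whose size is clear
from the context. We regard the entries of $Y^1:=Y$ and of $Y^*$ as independent
variables, and we differentiate with respect to them in the sense of Wirtinger.

By lemma \ref{le:smooth}, there is an invariant polynomial $R$ of degree at most
$t$ with $\bar R\geq\bar Q$ and $\E R(G)\leq(1+o(1))\E Q(G)$, such that
\begin{equation}\label{eq:der}
  \|\nabla^v\bar R(Y)\|_2\leq(t^3\sqrt n)^v\,\bar R(Y)
  \quad\text{for all $Y$ and all $v\geq1$}.
\end{equation}
For an $l\times l$ matrix $D$ and a diagonal matrix $\Lambda$ of size $n-l$, put
\begin{equation}\label{eq:F}
  F_l(D;S_\Lambda):=\E\,R\begin{pmatrix}D&B\\0&\Lambda+T\end{pmatrix},
\end{equation}
where $B$ has independent Gaussian entries. By lemma \ref{le:schur}, this is
indeed a polynomial in $D$ and $S_\Lambda$. When $l\leq n-p$, the corner is
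among the Gaussian entries, so $R$ may be replaced by $\bar R$ in \eqref{eq:F}.

If $\Lambda$ lists the eigenvalues of $G$, lemma \ref{le:ginibre} gives
$\E R(G)=\E F_0(S_\Lambda)$. Since $F_0(S_\Lambda)\geq0$, the same lemma lets us
fix a value $S$ of $S_\Lambda$ such that
\begin{equation}\label{eq:S}
  |S-n\,\cU|_*\leq n^{3/4}
  \quad\text{and}\quad
  r:=F_0(S)\leq(1+o(1))\,\E Q(G).
\end{equation}
We shall construct a split matrix $Y$ with the required spectrum and
$\bar R(Y)\leq(1+o(1))r$.

\subsection{Derivatives along disjoint cycles}

For a permutation $\pi$ of $\{1,\ldots,v\}$, marks $a\in\{1,*\}^v$ and indices
$x_1<\cdots<x_v$, define
$$
\partial^x_{\pi,a}:=\prod_{i=1}^v\frac{\partial}{\partial Y^{a_i}_{x_ix_{\pi(i)}}},
\qquad
\partial_{\pi,a}:=\partial_{\pi,a}^{(1,\ldots,v)}.
$$
The next lemma removes the factor $n^{v/2}$ from \eqref{eq:der}. The reason is
that the bound \eqref{eq:der} is shared among about $n^v$ choices of $x$, on
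which the mean derivative depends polynomially.

\begin{lem}[Spreading]\label{le:spread}
  Let $v\leq t$. Let $\Lambda$ be an $n\times n$ diagonal matrix with
  $S_\Lambda=S$, whose first $v$ entries $\zeta_1,\ldots,\zeta_v$ are in $\D$.
  Then
  $$
  |\E\,\partial_{\pi,a}R(\Lambda+T)|\leq L^vr .
  $$
\end{lem}

\begin{proof}
  By \eqref{eq:F} with $l=v$, the left side depends on $\Lambda$ only through
  $\zeta$. Let $l:=\lfloor n/t^7\rfloor$ and $Z:=\diag(z_1,\ldots,z_l)$, where
  the $z_i$ are i.i.d.\ with law $\cU$. For every value of $Z$,
  $$
  |S-S_Z-(n-l)\cU|_*\leq n^{3/4}+2lt^3\leq(n-l)/(2t^3).
  $$
  So $S-S_Z$ comes from a diagonal matrix of size $n-l$, by lemma
  \ref{le:cubature}. Set $f(D,Z):=F_l(D;S-S_Z)$. Then $\E f(Z+T,Z)=r$. By
  \eqref{eq:der} and the Minkowski inequality,
  \begin{equation}\label{eq:bessel}
    \Big(\sum_x|\partial^x_{\pi,a}f(D,Z)|^2\Big)^{1/2}\leq(t^3\sqrt n)^vf(D,Z),
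  \end{equation}
  where the derivatives act on $D$. The quantity to be bounded is the value at
  $x=(1,\ldots,v)$ of
  $$
  g(x,\zeta):=\E\big[\partial^x_{\pi,a}f(Z+T,Z)\,\big|\,
  z_{x_1}=\zeta_1,\ldots,z_{x_v}=\zeta_v\big].
  $$

  The polynomial $f$ has degree at most $t$ in $(D,Z)$, and it is invariant
  under simultaneous permutations of the indices of $D$ and $Z$. Each of its
  monomials involves at most $2t$ indices. The contribution of a monomial to
  $g(x,\zeta)$ is unchanged by an order preserving relabelling of its indices
  together with $x_1,\ldots,x_v$. The number of monomials of a given order type
  is a product of binomial coefficients in the gaps $u_i:=x_i-x_{i-1}-1$, where
  $x_0:=0$, and in $l-x_v$. Hence $g$ is a polynomial of degree at most $2t$ in
  $u_1,\ldots,u_v$. As a function of each $\zeta_i$, it belongs to $\cP$.

  We apply lemma \ref{le:markov}(ii) to each gap, on the range
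  $0\leq u_i<\lfloor l/t\rfloor$. The weights satisfy
  $\|\kappa\|_2\leq t^6/\sqrt n$. With the reproducing kernel $K$ of lemma
  \ref{le:markov}(i), we obtain
  $$
  g((1,\ldots,v),\zeta)
  =\E\sum_u\Big(\prod_{i=1}^v\kappa_{u_i}K(\zeta_i,z_{x_i})\Big)
  \partial^x_{\pi,a}f(Z+T,Z),
  $$
  where $x$ is the tuple with gaps $u$. By the Cauchy-Schwarz inequality and
  \eqref{eq:bessel}, this has modulus at most
  $(t^6/\sqrt n)^v\,t^{6v}\,(t^3\sqrt n)^v\,r=L^vr$.
\end{proof}

\subsection{Expansion in traces}

By lemma \ref{le:cubature}, the form $S-d\,\cU$ comes from a diagonal matrix of
size $n-d$. For $d\times d$ matrices $D$, put
$$
F(D):=F_d(D;S-d\,\cU).
$$
This polynomial is invariant. Let $\tau_D$ be the vector of the traces
$\Tr w(D,D^*)$, indexed by the words $w$ of length $1\leq|w|\leq t$ in two
letters $y^1,y^*$. Invariant polynomials are generated by such traces
\cite{Pr}. Thus $F(D)=\Phi(\tau_D)$, where $\Phi$ is a polynomial of degree at
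most $t$ when the coordinate $w$ is given degree $|w|$. For $\zeta\in\C$, write
$w(\zeta):=w(\zeta,\bar\zeta)$. In this way every linear form on $\cP$ defines a
vector indexed by words. Let $\tau_0$ be the vector defined by $d\,\cU$.

A \emph{cycle} of length $|\gamma|=j$ is a list
$\gamma=(\zeta_1,a_1,\ldots,\zeta_j,a_j)$ with $\zeta_i\in\D$ and
$a_i\in\{1,*\}$. Define
$$
\alpha_\gamma(w):=\sum w_1(\zeta_1)\cdots w_j(\zeta_j)\,w_{j+1}(\zeta_1),
$$
where the sum runs over the factorizations
$w=w_1y^{a_1}w_2\cdots w_jy^{a_j}w_{j+1}$, empty factors being allowed. Let
$\beta_\gamma$ be the sum of $\alpha_{\gamma'}$ over the $j$ cyclic shifts
$\gamma'$ of $\gamma$. If $N$ is diagonal with entries in $\D$, expanding the
words gives
\begin{equation}\label{eq:expand}
  \tau_{N+E}-\tau_N=\sum_{j\geq1}\frac1j\sum_{x_1,\ldots,x_j}\ \sum_{a\in\{1,*\}^j}
  E^{a_1}_{x_1x_2}E^{a_2}_{x_2x_3}\cdots E^{a_j}_{x_jx_1}\,\beta_{\gamma(x,a)},
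\end{equation}
where $\gamma(x,a):=(N_{x_1x_1},a_1,\ldots,N_{x_jx_j},a_j)$. The indices $x_i$
need not be distinct here. On the span of the vectors $\beta_\gamma$, consider
the norm
$$
\|\tau\|:=\inf\Big\{\sum_\gamma|c_\gamma|L^{|\gamma|}:\
\tau=\sum_\gamma c_\gamma\beta_\gamma\Big\}.
$$

\begin{lem}[Growth]\label{le:growth}
  Uniformly over $\tau$ in this span,
  $|\Phi(\tau_0+\tau)|\leq(1+o(1))\,r\,e^{\|\tau\|}$.
\end{lem}

\begin{proof}
  Let $\Theta$ be the supremum of
  $L^{-v}|\Phi^{(q)}(\tau_0)[\beta_{\gamma_1},\ldots,\beta_{\gamma_q}]|$ over
  all $q\geq0$ and all cycles, where $v$ is their total length. Since
  $\beta_\gamma$ vanishes on words shorter than $\gamma$, only $v\leq t$
  contributes, and $\Theta$ is finite. By the Taylor formula, it suffices to
  prove that $\Theta\leq(1+o(1))r$.

  Given cycles of total length $v\leq t$, lemma \ref{le:cubature} provides a
  $d\times d$ diagonal matrix $N$, with entries in $\D$ and $S_N=d\,\cU$, whose
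  first $v$ entries are the points of these cycles. The cycles define a
  permutation $\pi$ and marks $a$, and \eqref{eq:expand} shows that
  $$
  \Phi^{(q)}(\tau_0)[\beta_{\gamma_1},\ldots,\beta_{\gamma_q}]
  =\partial_{\pi,a}F(N).
  $$
  Lemma \ref{le:spread} gives $|\E\,\partial_{\pi,a}F(N+T)|\leq L^vr$. It
  remains to remove $T$.

  By \eqref{eq:expand} and the definition of $\Theta$, the coefficients of
  $F(N+E)$, as a polynomial in the entries of $E^1$ and $E^*$, are bounded in
  modulus by those of the power series
  $$
  \Theta\exp\Big(\sum_{j\geq1}\frac{L^j}{j}\Tr W^j\Big)
  =\frac{\Theta}{\det(I-LW)},
  \qquad W:=E^1+E^* .
  $$
  Applying $\partial_{\pi,a}$ multiplies this series by $L^v$ times the
  permanent of the upper left $v\times v$ block of $(I-LW)^{-1}$. Coefficient by
  coefficient, this permanent is at most the product of the first $v$ row sums
  of $(I-LW)^{-1}$. If all entries of $W$ equal $s$, the resulting bound is
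  $\Theta L^v(1-Lds)^{-v-1}$. Its term of degree $j$ is at most
  $\Theta L^v((t+1)Lds)^j$. Consequently
  $$
  |\partial_{\pi,a}F(N+T)-\partial_{\pi,a}F(N)|
  \leq\Theta L^v\sum_{j=1}^t\big((t+1)Ld\,\|T\|_2\big)^j .
  $$
  For $j\leq t$ we have $\E\|T\|_2^j\leq(Cd\sqrt{t/n})^j$. Since
  $t^{3/2}Ld^2\leq t^{237}=o(\sqrt n)$, the last sum has mean $o(1)$. We obtain
  $\Theta\leq r+o(1)\Theta$, as required.
\end{proof}

\subsection{Insertion of a nilpotent block}

Let $J$ be the weighted shift on $\C^{b+1}$ defined by
$$
Je_0=0,\qquad Je_i=J_ie_{i-1},\qquad J_i:=\frac2b\sqrt{i(b+1-i)}
\quad(1\leq i\leq b).
$$

\begin{lem}[Insertion]\label{le:insert}
  There is a diagonal matrix $N$ of size $d-b-1$, with entries in $\D$, such
  that $F(J\oplus N)\leq(1+o(1))r$.
\end{lem}

\begin{proof}
  Identify $\C^{b+1}$ with the symmetric part of $(\C^2)^{\otimes b}$. Then
  $J=b^{-1}(A_1+\cdots+A_b)$, where $A_l$ is
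  $A:=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$ acting on the
  $l$-th factor. For a unit vector $\omega\in\C^2$, write
  $\langle V\rangle:=\langle\omega^{\otimes b},V\omega^{\otimes b}\rangle$. By
  the Schur lemma, $\Tr V=(b+1)\int\langle V\rangle\,d\omega$, where $d\omega$
  is the uniform probability measure on the sphere. Put
  $$
  \zeta:=\langle J\rangle=2\bar\omega_0\omega_1\in\D
  \quad\text{and}\quad E:=J-\zeta I=\frac1b\sum_{l=1}^b(A_l-\zeta I).
  $$
  When $\langle E^{a_1}\cdots E^{a_j}\rangle$ is expanded, a term vanishes if
  some index $l$ occurs in it exactly once. At most $b^{j/2}j^j$ terms remain,
  so
  \begin{equation}\label{eq:spin}
    |\langle E^{a_1}\cdots E^{a_j}\rangle|\leq(3j/\sqrt b)^j .
  \end{equation}
  Write $\alpha_{\zeta,a}$ for $\alpha_\gamma$ when all points of $\gamma$ equal
  $\zeta$. We have
  \begin{equation}\label{eq:tauJ}
    \tau_J(w)=(b+1)\int\Big(w(\zeta)+\sum_{j=2}^t\sum_{a\in\{1,*\}^j}
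    \langle E^{a_1}\cdots E^{a_j}\rangle\,\alpha_{\zeta,a}(w)\Big)d\omega .
  \end{equation}

  The quantity $\langle EE^*-E^*E\rangle=4(|\omega_0|^2-|\omega_1|^2)/b$ changes
  sign under the map $(\omega_0,\omega_1)\mapsto(\bar\omega_1,\bar\omega_0)$,
  which preserves $\zeta$. Hence the terms of order at most two in
  \eqref{eq:tauJ} add up to
  $$
  \Sigma(w):=(b+1)\int\Big(w+\tfrac12\langle E^2\rangle\partial^2w
  +\tfrac12\langle E^{*2}\rangle\bar\partial^2w
  +\tfrac12\langle EE^*+E^*E\rangle\partial\bar\partial w\Big)(\zeta)\,d\omega .
  $$
  This is a real linear form on $\cP$. It satisfies $\Sigma(1)=b+1$ and, by
  lemma \ref{le:markov}, $|\Sigma|_*\leq(b+1)t^3+Ct^7$. By lemma
  \ref{le:cubature}, there is $N$ with $S_N=d\,\cU-\Sigma$. Then
  $\tau_{J\oplus N}=\tau_0+\tau$, where $\tau:=\tau_J-\Sigma$ consists of the
  terms $j\geq3$ of \eqref{eq:tauJ}.

  The vector $\tau$ is invariant under cyclic shifts of the words. In its
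  expression we may therefore replace each $\alpha_\gamma(w)$ by its average
  $\alpha^\circ_\gamma(w)$ over the $|w|$ shifts of $w$. If $w$ is written on a
  circle, $\beta_\gamma(w)$ is a sum over the ways of marking letters
  $y^{a_1},\ldots,y^{a_j}$ in this cyclic order. A marking with $i$ letters in
  the arc preceding the first marked letter occurs in $\alpha_\gamma^\circ(w)$
  with the weight $(i+1)/|w|$. It follows that
  $$
  \alpha^\circ_\gamma=\int_0^1u^{j-1}\,\frac{d}{ds}\Big|_{s=1}
  \big(s\,\beta_{\gamma(s,u)}\big)\,du,
  $$
  where $\gamma(s,u)$ has the marks of $\gamma$ and the points
  $su\zeta_1,u\zeta_2,\ldots,u\zeta_j$. The polynomial
  $s\mapsto s\beta_{\gamma(s,u)}$ has degree at most $t$, and norm at most $L^j$
  on $[-1,1]$. The Markov inequality gives $\|\alpha_\gamma^\circ\|\leq t^2L^j$.
  With \eqref{eq:spin},
  $$
  \|\tau\|\leq(b+1)\,t^2\sum_{j\geq3}(6tL/\sqrt b)^j=O(1/t).
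  $$
  We conclude by lemma \ref{le:growth}.
\end{proof}

\subsection{Moving the eigenvalues}

We now choose the diagonal matrix $\Lambda$ of size $n-d$ in the definition of
$F(J\oplus N)$. The only constraint is $S_\Lambda=S-d\,\cU$.

\medskip\noindent\textbf{The initial eigenvalues.}
Put
$$
q:=t^8,\qquad h:=\lfloor(1-\delta)n/q\rfloor,\qquad
q_0:=\lfloor(1-\delta)q\rfloor,\qquad m:=q_0h .
$$
For $1\leq i\leq q$, choose a radius with
$\rho_i^2\in[(i-\frac12)/q,\,i/q]$, at distance at least $1/n$ from the moduli
of the entries of $N$. This is possible since $qd=o(n)$. The first $qh$ entries
of $\Lambda$ are the roots of the polynomials $z^h-\rho_i^h$, in the order of
increasing $i$.

Let $f\in\cP$ have unit norm. Its mean on the circle of radius $\sqrt u$ is a
polynomial in $u$ of degree at most $t$, bounded by $t^3$ on $[0,1]$, and so of
total variation $O(t^4)$. As $h>t$, our $qh$ points define a form within
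$O(ht^4)=O(n/t^4)$ of $qh\,\cU$. There remain $(1+o(1))\delta n$ entries. By
\eqref{eq:S} and lemma \ref{le:cubature}, they can be chosen so that
$S_\Lambda=S-d\,\cU$.

We shall move the first $m$ entries, that is, the roots of
$\chi(z):=\prod_{i\leq q_0}(z^h-\rho_i^h)$. Write $\rho:=\rho_{q_0}$. This
radius tends to $\rho_\infty:=\sqrt{1-\delta}$.

\medskip\noindent\textbf{The final eigenvalues.}
Let $m':=\lfloor(1-\delta)m\rfloor$. Sampling from $\mu$ gives $m'$ points whose
form is within $n^{3/4}$ of $m'\mu$. By lemma \ref{le:cubature}, we can add
$m-m'$ points of $\D$ so that the total form is $m'\mu+(m-m')\cU$. Multiply
these $m$ points by $\theta:=1-\delta$, and let $\psi$ be the monic polynomial
having them as roots. If $\mu=\delta_0$, take instead $\psi(z):=z^m$.

In both cases the empirical measure of the roots converges to a measure within
$O(\delta)$ of $\mu$, whose potential is at least $U_{\cU_\theta}$. By upper
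semicontinuity of the logarithm, uniformly on $\D$,
\begin{equation}\label{eq:psi1}
  m^{-1}\log|\psi|\leq-U_{\cU_\theta}+o(1).
\end{equation}
By \eqref{eq:holo}, the power sums of the roots of orders $1,\ldots,t$ vanish.
Hence, with $\theta':=(\theta+\rho_\infty)/2$,
\begin{equation}\label{eq:psi2}
  \psi(z)=z^m\big(1+O(e^{-ct})\big)\quad\text{for }|z|\geq\theta'.
\end{equation}

Write $\psi/\chi=1+\sum_\lambda c_\lambda/(z-\lambda)$, where $\lambda$ runs
over the roots of $\chi$. If $|\lambda|=\rho_i$ then
$$
c_\lambda=\frac{\psi(\lambda)}{\chi'(\lambda)},\qquad
\chi'(\lambda)=h\lambda^{m-1}\prod_{j\leq q_0,\,j\neq i}
\big(1-(\rho_j/\rho_i)^h\big),
$$
and $(\rho_j/\rho_{j+1})^h\leq e^{-h/(8q)}$ for all $j$. We claim that
\begin{equation}\label{eq:res}
  c_\lambda=\frac\lambda h\big(1+O(e^{-ct})\big)\ \text{ if }|\lambda|=\rho,
  \qquad
  |c_\lambda|\leq e^{-h/(8q)}\ \text{ if }|\lambda|<\rho .
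\end{equation}
For $|\lambda|\geq\theta'$ this follows from \eqref{eq:psi2}. For
$|\lambda|\leq\theta'$, a Riemann sum gives, uniformly,
$$
\frac1m\log|\chi'(\lambda)|
=\int_0^1\log\max(|\lambda|,\rho_\infty\sqrt u)\,du+o(1)
=-U_{\cU_{\rho_\infty}}(\lambda)+o(1).
$$
Since $\theta<\theta'<\rho_\infty$, the same integral shows that
$U_{\cU_\theta}-U_{\cU_{\rho_\infty}}\geq c$ on $\theta'\D$. So
$|c_\lambda|\leq e^{-cm}$ by \eqref{eq:psi1}, which proves \eqref{eq:res}.

\medskip\noindent\textbf{The perturbation.}
Let $Y_0$ be the random upper triangular matrix in \eqref{eq:F}, with
$D=J\oplus N$ and with our $\Lambda$. By lemma \ref{le:insert},
\begin{equation}\label{eq:Y0}
  \E\bar R(Y_0)\leq(1+o(1))r .
\end{equation}
The weights $J_i$ are unimodal, so $\{i:J_i>\rho\}$ is an interval
$\{i_0+1,\ldots,i_1\}$. Let $A$ be the diagonal block of $Y_0$ which starts at
the coordinate $i_0$ of $J$ and ends at the $m$-th entry of $\Lambda$. For each
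root $\lambda$ of $\chi$, we construct below an eigenvector $u_\lambda$ of $A$
with first coordinate equal to $1$. Put $x:=\sum_\lambda c_\lambda u_\lambda$.
Then
$$
\frac{\det(zI-A+xe_{i_0}^\top)}{\det(zI-A)}
=1+e_{i_0}^\top(zI-A)^{-1}x=\frac{\psi(z)}{\chi(z)}.
$$
Let $Y$ be the matrix $Y_0$ with $A$ replaced by $A-xe_{i_0}^\top$. Its
eigenvalues are those of $Y_0$, with the roots of $\chi$ replaced by those of
$\psi$. It is split because $d+m\leq n-p$. Since $m\geq(1-3\delta)n$, it has the
spectrum required in the theorem if $\delta$ is small enough.

\medskip\noindent\textbf{The perturbation is small.}
Let $y_\lambda$ be a unit eigenvector for $\lambda$ of the upper left
$m\times m$ block of $\Lambda+T$, extended by zeros. Given $T$, the vector
$g:=By_\lambda$ has independent Gaussian entries. An eigenvector $W$ of $A$ is
obtained by restricting $((\lambda I-D)^{-1}g,\,y_\lambda)$ to the coordinates
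of $A$. With $v_i:=\prod_{l=i_0+1}^i(\lambda/J_l)$, its coordinates in the block
$J$ are
\begin{equation}\label{eq:W}
  W_i=\frac1\lambda\sum_{l=i}^b\frac{v_i}{v_l}\,g_l
  \qquad(i_0\leq i\leq b).
\end{equation}
In particular $W_{i_0}$ is complex Gaussian, with variance at least
$n^{-1}\max_l|v_l|^{-2}$. By a union bound, with probability $1-O(1/n)$ we have,
for all $\lambda$,
\begin{equation}\label{eq:event}
  \|g\|_2\leq n\quad\text{and}\quad|W_{i_0}|\geq n^{-2}\max_l|v_l|^{-1}.
\end{equation}
Since $\bar R\geq0$, by \eqref{eq:Y0} we can fix a value of $Y_0$ which
satisfies \eqref{eq:event} and $\bar R(Y_0)\leq(1+o(1))r$. Set
$u_\lambda:=W/W_{i_0}$.

If $|\lambda|<\rho$, we use the crude bound $\|u_\lambda\|_2\leq n^{Cb}$. As
$b\log n=o(h/q)$, these eigenvalues contribute $O(e^{-t})$ to $x$, by
\eqref{eq:res}.

Now let $|\lambda|=\rho$. Then $|v_i|$ decreases on $[i_0,i_1]$ and does not
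decrease on $[i_1,b]$. At least $cb$ weights exceed $(1+\rho)/2$, so
$|v_{i_1}|\leq e^{-cb}$. For $i\leq i_1$, \eqref{eq:W} gives
$$
W_i-v_iW_{i_0}=-\frac1\lambda\sum_{l=i_0}^{i-1}\frac{v_i}{v_l}\,g_l .
$$
The ratios $v_i/v_l$ have modulus at most $1$ in this sum, and also in
\eqref{eq:W} when $i>i_1$. The coordinates of $W$ outside the block $J$ are at
most $n^2$, by the choice of the radii. Let $V(\lambda)$ be the vector with
coordinates $v_i$ for $i_0\leq i\leq i_1$, and zero elsewhere. We have shown that
$$
u_\lambda=V(\lambda)+O(n^Ce^{-cb}),\qquad\|V(\lambda)\|_2\leq\sqrt{b+1}.
$$
But $V$ is a polynomial in $\lambda$ of degree at most $b<h-1$. Therefore
$\sum_{|\lambda|=\rho}\lambda V(\lambda)=0$. By \eqref{eq:res}, we conclude that
$\|x\|_2\leq n^Ce^{-ct}$.

Finally, \eqref{eq:der} with $v=1$ and the Gr\"onwall lemma give
$$
\bar Q(Y)\leq\bar R(Y)\leq e^{2t^3\sqrt n\|x\|_2}\bar R(Y_0)
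\leq(1+o(1))\,r\leq(1+o(1))\,\E Q(G).
$$
This ends the proof. \qed

\appendix

\section{Logarithmic potential and Hermitization}\label{se:logpot}

If $X$ has i.i.d.\ centered entries of variance $\sigma^2$, then for every
$z\in\C$ there is a compactly supported law $\nu_z$, depending only on $z$ and
$\sigma$, such that
\begin{equation}\label{eq:nuz}
  \nu_{n^{-1/2}X-zI}\rightsquigarrow\nu_z
  \quad\text{and}\quad
  U_{\cU_\sigma}(z)=-\int\log s\,\nu_z(ds),
\end{equation}
see \cite{DS,PZ} and \cite[sec.~4]{BCC}. For every matrix $A$ and $\eta>0$, the
Weyl inequalities \cite[app.~B]{BCC} give
\begin{equation}\label{eq:weyl}
  \sum_i\log(|\lambda_i(A)|^2+\eta)\leq\sum_i\log(s_i(A)^2+\eta).
\end{equation}
If $\mu\in\cK$, then outside $\D$ the function $U_\mu-U_\cU$ is nonnegative and
has zero mean on circles centered at the origin. So it vanishes there, which
means that
\begin{equation}\label{eq:holo}
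  \int w^j\,\mu(dw)=0\quad\text{for all }j\geq1 .
\end{equation}

\begin{lem}[Hermitization in probability {\cite[lem.~4.3]{BC}}]\label{le:girko}
  Let $A_n$ be $n\times n$ random matrices. Suppose that for almost all $z$ we
  have $\nu_{A_n-zI}\rightsquigarrow\nu_z$, with $\nu_z$ as in \eqref{eq:nuz},
  and that for all $\varepsilon>0$,
  $$
  \lim_{u\to\infty}\limsup_{n\to\infty}
  \P\Big(\int_{\{|\log s|>u\}}|\log s|\,\nu_{A_n-zI}(ds)>\varepsilon\Big)=0 .
  $$
  Then $\mu_{A_n}\rightsquigarrow\cU_\sigma$.
\end{lem}

\section{General polynomial estimates}\label{se:est}

In this appendix $t$ is large. The \emph{Markov inequality} states that a
polynomial of degree at most $t$ satisfies $\sup|f'|\leq t^2\sup|f|$ on
$[-1,1]$. By duality it holds for polynomials with values in a normed space.
Kellogg \cite{Ke} proved the same bound for the gradient of a real polynomial on
the unit disc.

\begin{lem}[Point evaluations]\label{le:markov}\
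  \begin{itemize}
  \item[(i)] Every $f\in\cP$ satisfies $\sup_\D|f|\leq t^3\|f\|_{L^2(\cU)}$.
    Hence $|\delta_z|_*\leq t^3$ for $z\in\D$, and the reproducing kernel $K$ of
    $\cP\subset L^2(\cU)$ is bounded by $t^6$ on $\D^2$.
  \item[(ii)] If $\ell\geq t^3$, there is $\kappa\in\R^\ell$ with
    $\|\kappa\|_2^2\leq Ct^2/\ell$ such that
    $f(0)=\sum_{u=0}^{\ell-1}\kappa_uf(u)$ for all polynomials $f$ of degree at
    most $2t$.
  \end{itemize}
\end{lem}

\begin{proof}
  By the gradient bound, $|f|\geq\frac12\sup_\D|f|$ on a subset of $\D$ of area
  $ct^{-4}$. This gives (i). In the same way, in (ii),
  $|f|\geq\frac12\sup_{[0,\ell-1]}|f|$ at $c\ell/t^2$ integer points of
  $[0,\ell-1]$. Thus $|f(0)|^2\leq Ct^2\ell^{-1}\sum_u|f(u)|^2$, and the Riesz
  theorem provides $\kappa$.
\end{proof}

\begin{lem}[Cubature with equal weights]\label{le:cubature}
  Let $\ell\geq t^9$ be an integer. Let $\Sigma$ be a linear form on $\cP$, real
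  on real polynomials, with $\Sigma(1)=\ell$ and
  $|\Sigma-\ell\,\cU|_*\leq\ell/(2t^3)$. Then there are
  $z_1,\ldots,z_\ell\in\D$ such that $\Sigma=\sum_l\delta_{z_l}$ on $\cP$.
\end{lem}

\begin{proof}
  Let the coordinates of the map $\phi$ form a real orthonormal basis of the
  elements of $\cP$ with zero mean. Then $\|\phi\|_2\leq t^3$ on $\D$. By the
  Carath\'eodory theorem, $\cU$ agrees on polynomials of degree at most $2t$
  with a probability measure $\sum_i\omega_i\delta_{w_i}$ on $\D$ having at most
  $3t^2$ atoms. If $\|a\|_2\leq t^{-3}$, the numbers
  $\omega_i(1+\langle a,\phi(w_i)\rangle)$ are probability weights under which
  $\phi$ has mean $a$.

  Consider the step function on $[0,1]$ which takes the values $w_i$ on
  consecutive intervals with these lengths. Let $z_l(a)\in\D$ be its mean on
  $[(l-1)/\ell,l/\ell]$. The step function is constant on all but $3t^2$ of
  these intervals. Hence the continuous map
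  $\Xi(a):=\ell^{-1}\sum_l\phi(z_l(a))$ satisfies
  $\|\Xi(a)-a\|_2\leq6t^5/\ell\leq t^{-3}/2$. The map
  $a\mapsto\Sigma(\phi)/\ell+a-\Xi(a)$ thus sends the ball of radius $t^{-3}$
  into itself. At a Brouwer fixed point, $\ell\,\Xi(a)=\Sigma(\phi)$.
\end{proof}

\begin{lem}[Smooth majorant]\label{le:smooth}
  Let $Q$ be an invariant polynomial of degree at most $t$ with $\bar Q\geq0$.
  There is an invariant polynomial $R$ of degree at most $t$ which satisfies
  $\bar R\geq\bar Q$, $\E R(G)\leq(1+C/t)\E Q(G)$ and \eqref{eq:der}. Here
  $\|\nabla^v\bar R\|_2$ is the Euclidean norm of the array of all Wirtinger
  derivatives of order $v$.
\end{lem}

\begin{proof}
  For $|s|\leq1$, let $P_sQ(Y):=\E Q(sY+\sqrt{1-s^2}\,G)$. This is an invariant
  polynomial in $Y$, with the same Gaussian mean as $Q$. It is a polynomial of
  degree at most $t$ in $s$, and $\overline{P_sQ}=P_s\bar Q\geq0$. Lagrange
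  interpolation at the nodes $s_i:=(1-t^{-3})\cos(i\pi/t)$, $0\leq i\leq t$,
  gives $Q=\sum_ic_iP_{s_i}Q$. The signs of the $c_i$ alternate, so
  $\sum_i|c_i|$ is the value at $(1-t^{-3})^{-1}$ of the Chebyshev polynomial of
  degree $t$. This is $1+O(1/t)$. We take $R:=\sum_i|c_i|P_{s_i}Q$.

  It remains to prove \eqref{eq:der} for each $P_s\bar Q$ with
  $1-s^2\geq t^{-3}$. Fix $Y$, and view $f:=\bar Q(sY+\sqrt{1-s^2}\,G)\geq0$ as
  a polynomial in $2n^2$ standard real Gaussian variables. For $v\leq t$ and a
  real unit tensor $A$ of order $v$, integration by parts gives
  $\langle A,\E\nabla^vf\rangle=\E(fH)$, where $H$ is a polynomial of degree $v$
  with $\|H\|_{L^2}\leq\sqrt{v!}$. Hypercontractivity \cite[ch.~5]{Ja} gives
  $\|H\|_{L^{2t}}\leq(\sqrt2\,t)^v$ and $\|f\|_{L^2}\leq3^t\|f\|_{L^1}$. By the
  H\"older inequality,
  $$
  |\E(fH)|\leq\|f\|_{L^1}^{1-1/t}\,\|f\|_{L^2}^{1/t}\,\|H\|_{L^{2t}}
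  \leq3(\sqrt2\,t)^v\,\E f .
  $$
  Passing to the Wirtinger derivatives in $Y$ multiplies the Euclidean norm by
  $(ns^2/(1-s^2))^{v/2}\leq(nt^3)^{v/2}$. Since $3(\sqrt2\,t^{5/2})^v\leq t^{3v}$,
  we obtain \eqref{eq:der}.
\end{proof}

\section{Additional lemmas}\label{se:add}

\begin{lem}[Reordering the Schur form]\label{le:schur}
  If $R$ is invariant of degree at most $t$, the right side of \eqref{eq:F} is a
  polynomial in the entries of $D,D^*$ and in the power sums
  $S_\Lambda(z^i\bar z^j)$. It has degree at most $t$ when such a power sum is
  given degree $i+j$. It is invariant under unitary conjugation of $D$.
\end{lem}

\begin{proof}
  The matrices
  $\left(\begin{smallmatrix}\lambda&g\\0&\lambda'\end{smallmatrix}\right)$ and
  $\left(\begin{smallmatrix}\lambda'&g\\0&\lambda\end{smallmatrix}\right)$ are
  unitarily equivalent. Apply this to a $2\times2$ diagonal block of
  $\Lambda+T$. Given this block, the conjugation preserves the joint law of the
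  other entries. Hence \eqref{eq:F} is a symmetric polynomial in the pairs
  $(\Lambda_{ii},\bar\Lambda_{ii})$, and such polynomials are generated by the
  power sums. The last claim follows from the invariance of the law of $B$.
\end{proof}

\begin{lem}[Ginibre ensemble]\label{le:ginibre}
  The matrix $G$ is unitarily equivalent to $\Lambda+T$, where $\Lambda$ is
  diagonal and independent of $T$. With probability $1-o(1)$, we have
  $|S_\Lambda-n\,\cU|_*\leq n^{3/4}$.
\end{lem}

\begin{proof}
  The first statement is classical. So is the fact that the eigenvalues form a
  determinantal projection process with intensity
  $\frac n\pi\P(\mathrm{Poisson}(n|z|^2)<n)$, see \cite{Gin} and
  \cite[ch.~6]{HKPV}. This intensity is within $O(\sqrt n)$ of $n\,\cU$ in total
  variation, and it gives mass $o(1)$ to the complement of
  $\D':=(1+n^{-1/3})\D$. Let $f\in\cP$ have unit norm. Then $|f|\leq2t^3$ on
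  $\D'$, by lemma \ref{le:markov} and the gradient bound. The linear statistic
  of $f\one_{\D'}$ has variance at most $4nt^6$, and its mean is within
  $O(t^3\sqrt n)$ of $n\,\cU(f)$. Summing over an orthonormal basis, we get
  $|S_\Lambda-n\,\cU|_*=O(t^4\sqrt n)$ in probability.
\end{proof}

\begin{lem}[Operator norm]\label{le:norm}
  In the setting of section \ref{se:circular}, suppose that the entries are
  i.i.d.\ and truncated at $C\log n$. Then $n^{-1/2}\|\tilde X\|$ has bounded
  moments of every fixed order, and it is bounded by a constant with probability
  $1-O(n^{-3})$. Moreover $\E\|\tilde X\|^j\leq(C\kappa\sqrt j)^j$ for all
  $j\geq n$.
\end{lem}

\begin{proof}
  The truncation changes the mean of an entry by $O(n^{-3})$. We have
  $\E\|\tilde X\|\leq C\sqrt n$ by \cite{La}. The Talagrand inequality
  \cite[sec.~2.1]{Tao} bounds the probability of a deviation $u$ by
  $C\exp(-cu^2/\log^2n)$. This gives the first two claims. The entries have
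  sub-Gaussian norm $O(\kappa)$. The usual net argument gives
  $\P(\|\tilde X\|>C\kappa(\sqrt n+u))\leq2e^{-u^2}$, and the last claim
  follows.
\end{proof}

\end{document}
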